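\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\de{\partial}
\def\ep{\varepsilon}
\def\les{\lesssim}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Timelike thin shells as limits of smooth solutions of the vacuum
Einstein equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence of gravitational fronts slower than light in empty space is
examined. Smooth Ricci-flat metrics in four dimensions are constructed which
converge uniformly to a static cylindrical thin shell of positive energy. Away
from the shell they converge, with all their derivatives, faster than any power
of the wavelength. The shell is timelike, and is made of gravitational waves
confined by their own field. The plane sheet of light is obtained as a further
limit. Finally, Gemelli's conjecture that his generalized compatibility
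conditions admit no slow waves is disproved.
\end{abstract}

\section{Introduction}

Can empty space sustain a gravitational shock front which moves more slowly than
light?

Gemelli \cite{gem} raised this question for his generalized compatibility
conditions, which replace the Einstein equations on a hypersurface $\Sigma$
where the metric jumps. Expecting gravity in vacuo to travel at the speed of
light, he conjectured that a timelike $\Sigma$ without stress-energy must be a
boundary layer, across which both fundamental forms are continuous. Before
answering, we have to decide when a singular metric should be called empty.

If the metric is continuous and piecewise smooth, one can ask that its Einstein
tensor vanish as a distribution. Slow fronts are then excluded by Israel's
conditions \cite{israel}. If it is discontinuous, one can adopt the conditions
of \cite{gem}, or more recent ones such as those of \cite{silva}. We shall see
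that with the conditions of \cite{gem} the conjecture is false (section 8). But
this might reflect only the choice of the conditions.

There is a test which involves no such choice: the singular metric should be a
limit of smooth exact vacuum solutions. Uniform convergence alone is too weak
for this purpose, since it allows the approximating waves to fill the whole
spacetime. As in the thin-wall limits of Marolf and Yaida \cite{my}, we also
require convergence of the derivatives away from $\Sigma$. Is there a slow front
which passes this test?

The idea is physically consistent. A wave travels at the speed of light, but a
surface along which it is guided need not. This is Wheeler's geon
\cite{wheeler}, whose gravitational version was described by Brill and Hartle
\cite{bh} as a thin shell of short waves. Existence has been proved for the
averaged equations of this model \cite{ab}, and for shells of massless Vlasov
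matter \cite{aft}. Neither result gives an exact vacuum metric.

Limits of exact vacuum metrics are the subject of Burnett's conjectures
\cite{burnett}, and two kinds of construction are described in the reviews
\cite{hlrev,touati}. The first uses geometrical optics, as in \cite{hl}, and
produces small and regular distributions of massless matter. The second, due to
Luk and Rodnianski \cite{lr}, allows large data and concentration, and is the
closest to our purpose. It requires regularity in the directions transverse to
the rays, and the shells which it produces are null. A timelike shell is
singular precisely in one of those directions.

In this paper we construct such a shell. Let $t,s,\theta,y$ be cylindrical
coordinates, with $b=1+s$ the distance from the axis, and consider
\be\label{g0}
g_0=\begin{cases}
-dt^2+ds^2+b^2d\theta^2+dy^2, & s\le0,\\
-b^2dt^2+ds^2+d\theta^2+dy^2, & s\ge0.
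\end{cases}
\ee
Both sides are flat, but the second fundamental form of the timelike cylinder
$\Sigma=\{s=0\}$ is $d\theta^2$ inside and $-dt^2$ outside. Thus $\Sigma$
carries the Israel stress-energy $(dt^2+d\theta^2)/8\pi$. This is a known shell
of counter-rotating photons \cite{bz}. We prove that, for $|t|\le T<1$ and
bounded $b$, there are smooth Ricci-flat metrics $g_k$ with
$g_k-g_0=O(k^{-1/3})$ uniformly, and $g_k-g_0=O(k^{-N})$ for every $N$, with all
derivatives, away from $\Sigma$ (section 6). As far as we know, no timelike shell
has previously been obtained as a thin-wall limit of exact vacuum solutions. The
plane sheet of light follows, on arbitrary compact regions (section 7).

We use the equivariant reduction of the vacuum equations studied in \cite{ags},
but with a winding number $k$ which tends to infinity (section 2). We do not
build an approximate solution. The constraints fix the total mass and its centre
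exactly (section 3). Together with the approximate conservation of the number of
quanta, this confines the mass within a mean distance $k^{-2/3}$ of $\Sigma$
(section 4). Comparing energy with particle number in this way is an idea from
the stability theory of solitary waves \cite{cl}. Higher order estimates then
show that almost nothing is radiated (section 5).

The result has two limitations. The shell is cylindrical, so the spherical geon
of \cite{bh} is not covered. Also, the restriction $T<1$ keeps the waves away
from the axis, and we make no claim about (\ref{g0}) for longer times.

\section{Equivariant vacuum metrics}

Let us fix $0<T<1$ and $B>1$. Let $k$ be a large integer and put $\ep=1/k$. We
write $F\les G$, or $F=O(G)$, if $|F|\le CG$ with $C$ independent of $k$.
Subscripts $t$ and $s$ denote partial derivatives.

We recall the reduction of the vacuum equations with a spacelike Killing vector
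\cite{moncrief}. Let $\gamma$ be a Lorentzian 3-metric, let $(\omega,Y)$ be a
wave map from $\gamma$ to the half-plane $Y>0$ with the hyperbolic metric
$(d\omega^2+dY^2)/Y^2$, and let $\mathcal A$ be a 1-form. If
\be\label{red}
{\rm Ric}(\gamma)=\frac{d\omega^2+dY^2}{2Y^2},\qquad
d\mathcal A=Y^{-2}*_\gamma d\omega ,
\ee
then the following 4-metric is Ricci-flat:
\be\label{four}
\tilde g=Y^{-1}\gamma+Y(dy+\mathcal A)^2 .
\ee

We choose
\begin{gather*}
\gamma=-\alpha^2dt^2+ds^2+r^2d\theta^2,\qquad \rho=2\ep u,\\
Y^{-1}=\cosh\rho+\sinh\rho\cos k\theta,\qquad \omega=Y\sinh\rho\sin k\theta,
\end{gather*}
where $\alpha,r,u$ depend on $t$ and $s$. Thus $(\rho,k\theta)$ are geodesic
polar coordinates in the half-plane. Let us introduce
\begin{gather*}
D=\ep\de_s,\qquad X=Du,\qquad p=\ep r u_t/\alpha,\\
f=\frac{\sinh 2\ep u}{2\ep},\qquad f'=\cosh 2\ep u,\qquad
\nu=\frac{p^2+f^2}{r}+rX^2 .
\end{gather*}
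The wave map equation reads
\be\label{wave}
\ep u_t=\alpha p/r,\qquad \ep p_t=D(\alpha rX)-\alpha ff'/r ,
\ee
and (\ref{red})$_1$ becomes ${\rm Ric}(\gamma)=2(\ep^2du^2+f^2d\theta^2)$. In
the orthonormal frame along $t,s,\theta$, the nonzero components of the Einstein
tensor of $\gamma$ are
\[
G_{00}=-\frac{r_{ss}}r,\quad G_{22}=\frac{\alpha_{ss}}\alpha,\quad
G_{01}=-\frac{(r_t/\alpha)_s}{r},\quad
G_{11}=\frac{\alpha_sr_s-(r_t/\alpha)_t}{\alpha r}.
\]
Therefore (\ref{red})$_1$ is equivalent to the four equations
\begin{gather}
r_{ss}=-\nu,\qquad \alpha_{ss}=(\nu/r-2X^2)\,\alpha ,\label{ode}\\
(r_t/\alpha)_s=-2pX,\qquad
(r_t/\alpha)_t=\alpha_sr_s-\alpha(\nu-2f^2/r).\label{con}
\end{gather}

We solve (\ref{wave})--(\ref{ode}) on the interval
$I=[-(1+T)/2,\ B+8]$, with $(u,p)$ supported in its interior, and with $r=b$,
$\alpha=1$ to the left of the support. The metric then extends to the axis as
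Minkowski space. For the data we fix an even function
$\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and put
\be\label{data}
\begin{gathered}
\delta=\ep^{2/3},\qquad
r(0,s)=1-\int(s'-s)_+\,\delta^{-1}\chi(s'/\delta)^2\,ds',\\
u(0,s)=0,\qquad p(0,s)=\sqrt{r(0,s)/\delta}\;\chi(s/\delta).
\end{gathered}
\ee
Here $\nu=\delta^{-1}\chi(s/\delta)^2$, so (\ref{ode})$_1$ holds. The
estimate (\ref{betab}) below shows that the corresponding $\alpha$ is positive
for large $k$. By the symmetry $(t,u,p)\mapsto(-t,-u,p)$ it suffices to consider
$t\ge0$.

For fixed $k$ this is a standard Cauchy problem. As long as $r>0$, equations
(\ref{ode}) give $r,\alpha\in H^{q+2}(I)$ as smooth functions of
$(u,X,p)\in H^q(I)$, $q\ge1$. Equations (\ref{wave}), completed by
$\ep X_t=D(\alpha p/r)$, form a hyperbolic system with speeds $0,\pm\alpha$,
symmetrized by the density $u^2+rX^2+p^2/r$. The usual iteration
(\cite{taylor}, chapter 16) gives a unique local smooth solution. Its $H^q$
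estimates are linear in the highest norm, with coefficients controlled by the
$H^2$ norm. Hence the solution continues as long as the $H^2$ norm of $(u,X,p)$
is bounded, $r$ and $\alpha$ stay away from zero, and the support stays away
from the ends of $I$.

The support lies between the two outer characteristics. The left one is
$s=-\delta-t$, since $\alpha=1$ on it, and it stays inside $I$ for $t\le T$ and
large $k$.

Let us verify (\ref{con}). Let $E$ be the difference between the Einstein tensor
of $\gamma$ and the stress tensor of the wave map. It is divergence-free by
(\ref{wave}), and its $tt$ and $\theta\theta$ components vanish by (\ref{ode}).
Since only $\gamma_{tt}$ and $\gamma_{\theta\theta}$ are nonconstant, we have
\[
\de_s(\alpha rE^s{}_t)=0,\qquad
\de_t(\alpha rE^t{}_s)+\de_s(\alpha rE^s{}_s)=0 .
\]
As $E=0$ at the left end of $I$, it vanishes everywhere.

\section{Mass and centre of mass}

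Let us consider the region to the right of the support. There $r_s$ and
$w=r_t/\alpha$ do not depend on $s$, and (\ref{con}) gives
$\de_t r_s=\alpha_sw$ and $w_t=\alpha_sr_s$. Both $r_s$ and $w$ vanish at $t=0$,
so they vanish at all times, and $r=1$ in this region. Integrating
(\ref{ode})$_1$ we obtain
\be\label{mass}
\int\nu\,ds=1,\qquad \int s\,\nu\,ds=0,\qquad
r(s)=1-\int(s'-s)_+\,\nu(s')\,ds' .
\ee
Thus $\nu$ is a probability density with mean zero. We measure its width by
$m=\int|s|\,\nu\,ds$. From (\ref{mass}) we have, on $I$,
\be\label{rb}
0\le r_s\le1,\qquad \frac{1-T}2\le r\le\min(1,b)\le r+m .
\ee
We also have
\be\label{width}
\int(1-r)\,\nu\,ds=\int r_s(1-r_s)\,ds
=\frac12\iint|s-s'|\,\nu(s)\nu(s')\,ds\,ds' .
\ee
This quantity is at most $m$ by the triangle inequality. It is at least $m/2$ by
Jensen's inequality, because the mean is zero.

Since $|\alpha_{ss}|\le\nu|\alpha|/r$, Gronwall's lemma gives $\alpha=O(1)$, and
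then $|\alpha_s|\les1-r_s$. Let us now define
\[
V=b/r^2,\qquad \beta=\alpha r/b ,
\]
so that $\alpha/r=\beta V$. By (\ref{rb}) we have $V\ge\max(b,1/b)$, $V_s=O(1)$,
and
\be\label{Vb}
|s|\les V^2-1\les|s|+m .
\ee
By (\ref{ode}),
\be\label{beta}
(b\beta)_{ss}=2\alpha_sr_s-2\alpha rX^2 ,
\ee
with $\beta=1$ on the left. Denoting the $L^2(ds)$ norm by $\|\cdot\|$ and using
(\ref{width}), we conclude that
\be\label{betab}
\|\beta-1\|_\infty+\|\beta_s\|_\infty\les m+\|X\|^2 .
\ee
So the waves move essentially in the potential well $V$, whose bottom is at
$\Sigma$. We have to show that they stay at the bottom.

\section{Self-confinement}

Let us put $v=Vp$ and $Z=D(bX)$, and introduce
\[
Az=-D(bDz)+Vz,\qquad L=VA,\qquad \la z,z'\ra=\int zz'\,V^{-1}ds .
\]
The operator $L$ is symmetric for this product. Equations (\ref{wave}) become
\be\label{wave2}
\begin{gathered}
\ep u_t=\beta v,\qquad \ep p_t=-\beta Au+\ep(\sigma_1+\sigma_2),\\
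\sigma_1=b\beta_sX,\qquad \sigma_2=-\beta V\kappa u,\qquad
\kappa=\frac{ff'-u}{\ep u}=\ep u^2\,\Theta(\ep u),
\end{gathered}
\ee
where $\Theta$ is a fixed smooth function. The quantity to be controlled is
\[
e=\ep^{2/3}+m+\|Du\|^2+\|D^2u\|^2+\|Dp\|^2 .
\]
Initially $e\les\ep^{2/3}$. We work on a time interval where $e\le\ep^{1/2}$,
and we shall improve this assumption. Note that $\ep\le e^{3/2}$.

By (\ref{mass}) we have $\|u\|+\|p\|\les1$. From
$\|z\|_\infty^2\le2\ep^{-1}\|z\|\,\|Dz\|$ it follows that
\be\label{sup}
\ep\,(\|u\|_\infty^2+\|p\|_\infty^2)\les e^{1/2},\qquad
\ep\|X\|_\infty^2\les e .
\ee
In particular $\ep u$ is small. Using also (\ref{Vb}), we get
\be\label{aux1}
\|Dv\|+\|Z\|\les e^{1/2},\quad \int(V^2-1)(u^2+p^2)\,ds\les e,\quad
\int(f^2-u^2)\,ds\les e^2 .
\ee
Next, $V_t=-2Vr_t/r$, and $r_t=-2\alpha\int^s pX$ by (\ref{con})$_1$. Hence
$\|DV_t\|\les\ep e^{1/2}+\ep\|p\|_\infty\|X\|$. From (\ref{beta}) and
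(\ref{width}) we have $\|\beta_{ss}\|\les e^{1/2}+\|X\|_\infty\|X\|$. Therefore
\be\label{aux2}
\|V_t\|_\infty\les e^{1/2},\quad \|DV_t\|\,\|p\|_\infty\les e,\quad
\|\beta_s\|_\infty\les e,\quad \|D\beta_s\|\les\ep^{1/2}e .
\ee

The number of quanta of a wave is its energy divided by its frequency, which
here is $L^{1/2}$ in units of $k$. The first order Taylor polynomial of
$L^{-1/2}$ at $L=1$ is $(3-L)/2$. This suggests the definitions
\begin{align*}
\mathcal Q&=\la Lu,(L-3)u\ra+\la v,(L-3)v\ra\\
&=\int\bigl(V(Au)^2+vAv-3uAu-3Vp^2\bigr)\,ds,\\
\mathcal D&=2+\mathcal Q-2\int V(f^2-u^2)\,ds .
\end{align*}

Let us first show that $\mathcal D$ controls $e$. We replace the constant 2 by
$2\int\nu\,ds$, insert $Au=Vu-Z$, and use
\[
-2\int V^2uZ\,ds=2\int V^2bX^2ds+O(\ep e^{1/2}).
\]
With the last estimate of (\ref{aux1}) we find
\be\label{coer}
\mathcal D=\int\bigl(\Lambda\nu+V^2bX^2+VZ^2+b(Dv)^2\bigr)\,ds+O(e^2),
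\ee
where
\[
\Lambda=\frac{b^3}{r^5}-\frac{3b}r+2
=\Bigl(\frac br-1\Bigr)^2\Bigl(\frac br+2\Bigr)
+\frac{b^3}{r^3}\Bigl(\frac1{r^2}-1\Bigr).
\]
By (\ref{rb}) we have $2(1-r)\le\Lambda\les|s|+m$. So (\ref{width}) gives
$m\le\int\Lambda\nu\,ds\les m$. (The leading part of (\ref{coer}) is thus twice
the Hamiltonian of the one-dimensional Schr\"odinger--Newton equation.) Moreover
$Z=bD^2u+\ep X$ and $Dv=VDp+\ep V_sp$. Since $e$ is small, we conclude that
\be\label{equiv}
\mathcal D\les e,\qquad e\les|\mathcal D|+\ep^{2/3}.
\ee

Let us now compute $d\mathcal Q/dt=J_1+J_2+J_3$. The term $J_1$ comes from the
variation of $V$ at fixed $u$ and $p$:
\[
J_1=\int V_t\bigl(3(V^2-1)(u^2+p^2)-4VuZ+Z^2-2pD(bDv)\bigr)\,ds .
\]
We integrate the last term by parts once. Then $J_1=O(e)$ by (\ref{aux1}) and
(\ref{aux2}).

The term $J_2$ comes from the terms $\beta v$ and $-\beta Au$ of (\ref{wave2}).
As $L$ is symmetric, only a commutator survives:
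\be\label{comm}
J_2=\frac2\ep\la[L,\beta]v,Lu\ra,\qquad
\frac1\ep[L,\beta]v=-V\bigl(2b\beta_sDv+vD(b\beta_s)\bigr).
\ee
Since $\|Lu\|\les1$, (\ref{sup}) and (\ref{aux2}) give
$J_2\les e^{3/2}+\ep^{1/2}e\|v\|_\infty\les e$.

The remaining term is
\[
J_3=2\int(\sigma_1+\sigma_2)\bigl((V^2-3)v-VD(bDv)\bigr)\,ds .
\]
By (\ref{sup}) and (\ref{aux2}) we have
\[
\|\sigma_1\|+\|D\sigma_1\|\les e^{3/2},\qquad
|\sigma_2|\les e^{1/2}|u|,\qquad \|D\sigma_2\|\les e .
\]
After one integration by parts, and using (\ref{aux1}) for the term
$\sigma_2(V^2-1)v$, we are left with
\[
J_3=-4\int\sigma_2v\,ds+O(e^{3/2}).
\]
By (\ref{wave2}), $-4\sigma_2v=4V(ff'-u)u_t=2V\de_t(f^2-u^2)$. This cancels the
derivative of the last term of $\mathcal D$, up to
$2\int V_t(f^2-u^2)\,ds=O(e^2)$.

Thus $d\mathcal D/dt=O(e)$. By (\ref{equiv}) and Gronwall's lemma we have
$e\les\ep^{2/3}$, which improves our assumption when $k$ is large. Summarizing,
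as long as the solution exists and $t\le T$,
\be\label{low}
\begin{gathered}
m+\|\beta-1\|_\infty+\|\beta_s\|_\infty\les\ep^{2/3},\qquad
\|r_t\|_\infty\les\ep^{1/3},\\
\|u\|_\infty+\|p\|_\infty+\|X\|_\infty\les\ep^{-1/3}.
\end{gathered}
\ee
In particular $\alpha=\beta b/r$ stays away from zero. On the right edge of the
support we have $r=1$ and $\alpha\le2b$. So this edge satisfies
$b\le(1+\delta)\exp(2t)<8$, and it stays inside $I$.

\section{Decay away from the shell}

Estimate (\ref{low}) concentrates the mass, but it does not make the curvature
small outside the shell. For this we need the powers of $L-1$. Let us put
\[
\tau=\ep^{1/60},\qquad \de=\tau^{-1}D,\qquad
W=1+\tau^{-2}(L-1)=-V\de\, b\,\de+1+\tau^{-2}(V^2-1),
\]
where $\de\,b\,\de$ is a composition of operators, and
\[
\|z\|_q=\sum_{i\le q}\|\de^iz\|,\qquad |c|_q=\sum_{i\le q}\sup_I|\de^ic| .
\]
For compactly supported functions we use the inequalities of Sobolev and Moser
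(\cite{taylor}, chapter 13), which in this scaling read
\be\label{moser}
|z|_{q-1}\les(\tau/\ep)^{1/2}\|z\|_q,\qquad
\|zz'\|_q\les\|z\|_\infty\|z'\|_q+\|z'\|_\infty\|z\|_q .
\ee
Moser's estimate for compositions also gives $\|f\|_q\les\|u\|_q$, since $\ep u$
is bounded.

Let us fix $j\ge1$ and put $n=2j$. The constants, and the lower bound on $k$,
may now depend on $j$. We work on a time interval where
\be\label{boot}
\|u\|_n+\|X\|_n+\|v\|_n\le\tau^{-1},
\ee
and again we shall improve this assumption.

We begin with the coefficients. Suppose that $|r|_q+|\alpha|_q\les1$ for some
$q\le n$, as is true for $q=0$. Then $\|p\|_q\les\tau^{-1}$. By Leibniz's rule,
the right hand sides of (\ref{ode}) and their first $q$ derivatives $\de^i$ are
$O(\tau^{-2})$ in $L^1$. Hence $|r_s|_q+|\alpha_s|_q\les\tau^{-2}$. Since
$\de=(\ep/\tau)\de_s$, it follows that $|r|_{q+1}+|\alpha|_{q+1}\les1$. By
induction,
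\be\label{c1}
|r_s|_n+|\alpha_s|_n\les\tau^{-2},\qquad
|\de r|_n+|\de\alpha|_n+|\de V|_n+|\de\beta|_n\les\ep\tau^{-3}.
\ee
If $z,z'$ are any two of $u,p,X$, then (\ref{low}), (\ref{moser}) and
(\ref{boot}) give
\[
|\ep zz'|_{n-1}\les\ep\,(\tau/\ep)^{1/2}\ep^{-1/3}\tau^{-1}\le\tau^9 .
\]
In the same way $|\ep u^2|_n\les\tau^8$ and $|\ep u|_n\les1$, because
$\|u\|_{n+1}\les\tau^{-2}$. By (\ref{con})$_1$ and (\ref{beta}),
\[
\de(r_t/\alpha)=-2\tau^{-1}\ep pX,\qquad
\de(b\beta)_s=2\tau^{-1}\ep(\alpha_sr_s-\alpha rX^2).
\]
Using (\ref{low}) for the undifferentiated quantities, we obtain
\be\label{c2}
|V_t|_n+|\beta_s|_n+|\kappa|_n\les\tau^8 .
\ee

We next need two properties of $W$, acting on functions compactly supported in
the interior of $I$. The first is
\be\label{ell}
\|z\|_{q+2}\les\|Wz\|_q,\qquad 0\le q\le n-1 .
\ee
Indeed $V\ge1$ gives $\|z\|_1^2\les\la z,Wz\ra$. We apply this to $\de^iz$ for
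$0\le i\le q+1$. By (\ref{c1}), the commutator $[W,\de^i]$ has order $i+1$ and
coefficients $O(\ep\tau^{-5})$. For $i\ge1$ we integrate by parts once in
$\la\de^iz,\de^iWz\ra$. Summing over $i$ we get
\[
\|z\|_{q+2}^2\les\|z\|_{q+2}\|Wz\|_q+\ep\tau^{-5}\|z\|_{q+2}^2 ,
\]
which proves (\ref{ell}).

For the second, let $P=\sum_{a\le q}c_a\de^a$, and write
$|P|_l=\max_a|c_a|_l$. Then
\be\label{prod}
\|W^iPz\|_l\les|P|_{2i+l}\,\|W^iz\|_{q+l},\qquad 2i+q+l\le n+1 .
\ee
To see this, expand $W^iP=\sum_a\binom ia({\rm ad}_W^aP)\,W^{i-a}$, where
${\rm ad}_WP=[W,P]$. Each commutation raises the order by at most one, and takes
at most two more derivatives of the coefficients of $P$. The large potential
$\tau^{-2}(V^2-1)$ enters only through its derivatives, which are bounded by
(\ref{c1}), and $V$ is differentiated at most $n$ times. So the term with index
$a$ is bounded by $|P|_{2i+l}\|W^{i-a}z\|_{q+a+l}$. Applying (\ref{ell}) $a$
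times gives (\ref{prod}).

Let us now commute the equations with $W^j$. From (\ref{wave2}),
\[
\ep v_t=-\beta Lu+\ep R,\qquad
R=(V_t/V)\,v+\tau Vb\beta_s\,\de u-\beta V^2\kappa u .
\]
Put $\hat u=W^ju$ and $\hat v=W^jv$, and define
\begin{align*}
P_1&=\ep^{-1}[W,\beta]=-\tau^{-1}V\bigl(2b\beta_s\de+\de(b\beta_s)\bigr),\\
P_2&=\de_tW=-V_t\,\de\,b\,\de+2\tau^{-2}VV_t .
\end{align*}
The last term in $P_1$ acts by multiplication. These operators have orders 1
and 2, and (\ref{c2}) gives $|P_1|_{n-1}+|P_2|_n\les\tau^6$. We have
\[
\ep\hat u_t=\beta\hat v+\ep F_1,\qquad \ep\hat v_t=-\beta L\hat u+\ep F_2 ,
\]
where
\begin{align*}
F_1&=\sum_{i<j}W^i\bigl(P_1W^{j-1-i}v+P_2W^{j-1-i}u\bigr),\\
F_2&=W^jR+\sum_{i<j}W^i\bigl(P_2W^{j-1-i}v-P_1W^{j-1-i}Lu\bigr).
\end{align*}
Since $L=1-\tau^2+\tau^2W$, estimates (\ref{c2})--(\ref{prod}) give
\[
\|F_1\|_1+\|F_2\|\les\tau^6\bigl(\|\hat u\|_1+\|\hat v\|\bigr).
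\]

Consider the energy
\[
\mathcal E=\la\hat u,L\hat u\ra+\la\hat v,\hat v\ra
=\int\bigl(b(D\hat u)^2+V\hat u^2+\hat v^2/V\bigr)\,ds .
\]
It satisfies $\tau\|\hat u\|_1+\|\hat v\|\les\mathcal E^{1/2}$. In its derivative
the two terms containing $\beta/\ep$ cancel exactly, so that
\[
\frac{d\mathcal E}{dt}=2\la L\hat u,F_1\ra+2\la\hat v,F_2\ra
+\int V_t\bigl(\hat u^2-\hat v^2/V^2\bigr)\,ds\les\mathcal E ,
\]
after one integration by parts in the first term.

At $t=0$ we have $u=0$, and $v$ is supported in $|s|\le\delta$. There
$\delta^{1/2}v$ and $(V^2-1)/\delta$ are bounded, together with all their
derivatives in the variable $s/\delta$. Since $\ep/(\tau\delta)\le1$ and
$\delta\tau^{-2}\le1$, we have $\mathcal E(0)\les1$, and (\ref{boot}) holds
strictly at $t=0$. Thus $\mathcal E\les1$, and (\ref{ell}) gives
\be\label{high}
\|u\|_n+\|X\|_n+\|v\|_n+\sum_{i\le j}\bigl(\|W^iu\|+\|W^iv\|\bigr)\les1 .
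\ee
This improves (\ref{boot}). The case $j=1$ provides the $H^2$ bound required in
section 2. Hence the solution exists for $|t|\le T$ when $k$ is large, and it
satisfies (\ref{high}) for each $j$.

Let us deduce the decay. Let $0<c'<c$, and let $\zeta(s)$ be a smooth function
equal to 1 for $|s|\ge c$ and to 0 for $|s|\le c'$. By (\ref{Vb}),
\[
\tau^{-2}\|\zeta z\|^2\les\la\zeta z,W\zeta z\ra
=\la\zeta^2z,Wz\ra+\int b\,(\de\zeta)^2z^2ds .
\]
Since $\de\zeta=O(\ep/\tau)$, this implies
\[
\|z\|_{L^2(|s|\ge c)}\les
\tau^2\bigl(\|Wz\|_{L^2(|s|\ge c')}+\|z\|_{L^2(|s|\ge c')}\bigr).
\]
Iterating $j$ times and using (\ref{high}), we find that $u$ and $v$ are
$O(\tau^{2j})$ in $L^2(|s|\ge c)$, for every $j$.

Finally, each derivative of $u,p,r,\alpha$ is bounded on $[-T,T]\times I$ by some
power of $k$. For the $s$-derivatives this follows from (\ref{c1}) and
(\ref{high}). For the $t$-derivatives we argue by induction on their number.
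Equations (\ref{wave}) and (\ref{con})$_1$ give one more $t$-derivative of
$u,p,r$. The same derivative of $\alpha$ is then obtained by differentiating the
linear equation (\ref{ode})$_2$, whose coefficient is bounded in $L^1$.

Let us call a quantity \emph{negligible} on a set if each of its derivatives is
$O(\ep^N)$ there for every $N$. Interpolating between the $L^2$ decay and the
polynomial bounds, we conclude that $u$ and $p$ are negligible on $|s|\ge c$,
for every $c>0$.

\section{Vacuum thin shells}

Let us return to four dimensions. We take $\alpha r\,dt\wedge ds\wedge d\theta$
as volume form, and put $\Pi=2(p\,ds+\alpha rX\,dt)$. A direct calculation, which
uses (\ref{wave}) in the last identity, gives
\begin{gather*}
Y^{-2}d\omega=\sin k\theta\,d\rho+(2ff'\cos k\theta+4\ep f^2)\,d\theta ,\\
*d\rho=-\Pi\wedge d\theta,\qquad *d\theta=\frac\alpha r\,dt\wedge ds,\qquad
\ep\,d\Pi=-\frac{2\alpha ff'}r\,dt\wedge ds .
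\end{gather*}
So (\ref{red})$_2$ is solved by
\[
\mathcal A=-\ep\cos k\theta\;\Pi
+4\ep\Bigl(\int_0^t\frac{\alpha f^2}r\,dt'\Bigr)ds ,
\]
and (\ref{four}) is a smooth Ricci-flat metric, equal to $g_0$ near the axis.
By (\ref{rb}) and (\ref{low}) we have, uniformly,
\[
r=\min(1,b)+O(\ep^{2/3}),\qquad \alpha=\max(1,b)+O(\ep^{2/3}),
\]
as well as $Y=1+O(\ep^{2/3})$ and $\mathcal A=O(\ep^{1/3})$. Hence
$\tilde g=g_0+O(\ep^{1/3})$.

On $|s|\ge c$ both $Y-1$ and $\mathcal A$ are negligible. Integrating (\ref{ode})
from the left, we see that $r-b$ and $\alpha-1$ are negligible on $s\le-c$. So
$\tilde g-g_0$ is negligible there.

To the right of the support we have $r=1$ and $\alpha=a_0(t)+a_1(t)s$.
Integrating (\ref{ode}) from the right, we see that $r-1$ and $\alpha-a_0-a_1s$
are negligible on $s\ge c$. By (\ref{low}), $a_0$ and $a_1$ are
$1+O(\ep^{2/3})$. Their derivatives need not be small, but they can be removed by
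a change of coordinates.

Put $\varphi(t)=\int_0^ta_1$, and define $\Phi(t,s)=(t',s')$ for $s\ge0$ by
\begin{align*}
(1+s')\sinh t'&=\int_0^ta_0\cosh\varphi\;dt+s\sinh\varphi ,\\
(1+s')\cosh t'&=1+\int_0^ta_0\sinh\varphi\;dt+s\cosh\varphi .
\end{align*}
Differentiating, we find
\[
\Phi^*\bigl(-(1+s')^2dt'^2+ds'^2\bigr)=-(a_0+a_1s)^2dt^2+ds^2 .
\]
The map $\Phi$ is the identity if $a_0=a_1=1$, and its first derivatives involve
no derivatives of $a_0,a_1$. Therefore $\Phi-{\rm id}=O(\ep^{2/3})$ in $C^1$. Let
$\zeta$ now be a smooth function equal to 0 on $(-\infty,1]$ and to 1 on
$[2,\infty)$, and put
\[
\Psi={\rm id}+\zeta(\ep^{-1/3}s)\,(\Phi-{\rm id}),\qquad
g_k=(\Psi^{-1})^*\tilde g ,
\]
with $\theta$ and $y$ unchanged. We have $\Psi-{\rm id}=O(\ep^{1/3})$ in $C^1$.
So $\Psi$ is a diffeomorphism onto its image, and $g_k=g_0+O(\ep^{1/3})$, because
$g_0$ is Lipschitz. On $s\ge c$ we have $\Psi=\Phi$ for large $k$, and there
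$\tilde g-\Phi^*g_0$ is negligible. Each derivative of $\Psi^{-1}$ is bounded by
a power of $k$, so $g_k-g_0$ is negligible away from $\Sigma$ on this side too.

If we start with a slightly larger $T<1$, the image of $\Psi$ covers the region
$|t|\le T$, $b\le B$. We have thus proved our main result.

\medskip\noindent\textbf{Theorem.} \emph{Let $0<T<1$, $B>1$ and
$\Omega=\{|t|\le T,\ b\le B\}$. For every sufficiently large integer $k$ there is
a smooth Lorentzian metric $g_k$ on $\Omega$, with ${\rm Ric}(g_k)=0$, which
coincides with the metric (\ref{g0}) near the axis and satisfies
\[
\|g_k-g_0\|_{C^0(\Omega)}\le Ck^{-1/3},\qquad
\|g_k-g_0\|_{C^q(\Omega\cap\{|s|\ge c\})}\le C_{c,q,N}\,k^{-N}
\]
for all $c>0$ and all integers $q,N\ge0$.}
\medskip

In particular the full curvature tensor of $g_k$ tends to zero, faster than any
power of $k$, at every point off $\Sigma$. Yet the limit has surface energy
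density $1/8\pi$ on a hypersurface which is at rest.

\section{Plane sheets of light}

Let us magnify a neighbourhood of a point of $\Sigma$, and at the same time boost
along $\theta$. For small $\lambda>0$ we introduce coordinates $\xi,\eta,x,z$ by
\[
t=\sqrt{\lambda/2}\,(\xi+\lambda\eta),\quad
\theta=\sqrt{\lambda/2}\,(-\xi+\lambda\eta),\quad s=\lambda x,\quad y=\lambda z .
\]
Then $-dt^2+d\theta^2=-2\lambda^2d\xi\,d\eta$. The remaining terms of (\ref{g0})
are $ds^2+dy^2$, together with $(2s+s^2)d\theta^2$ for $s<0$ and
$-(2s+s^2)dt^2$ for $s>0$. Hence, as $\lambda\to0$, the metric
$\lambda^{-2}g_0$ converges to
\be\label{sheet}
-2\,d\xi\,d\eta-|x|\,d\xi^2+dx^2+dz^2 .
\ee
The convergence is locally uniform on $\mathbb R^4$, and smooth off $x=0$. The
metric (\ref{sheet}) is one of Bonnor's beams of light \cite{bonnor}, with the
source concentrated on a timelike hyperplane.

For $\lambda=1/i$, the theorem allows us to choose $k$ so large that, on the ball
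of radius $i^{1/4}$ in the new coordinates, $\lambda^{-2}(g_k-g_0)$ is smaller
than $1/i$ in $C^0$, and also in $C^i$ where $|x|\ge1/i$. The metrics
$\lambda^{-2}g_k$ are Ricci-flat. Therefore (\ref{sheet}) is a limit of smooth
vacuum metrics on every compact subset of $\mathbb R^4$, uniformly, and with all
derivatives away from the sheet. Here there is no restriction on the time.

\section{Slow solutions of the generalized compatibility conditions}

Let us finally turn to the conjecture in its original form (\cite{gem},
section 8). Take $\Sigma=\{x=0\}$ and $\ell=dx$. Square brackets now denote the
jump across $\Sigma$, and a bar the mean of the two limits. In the absence of
surface stress-energy, the conditions of \cite{gem}, section 5, require the
vanishing of
\[
H_{\beta\rho}=\ell_\beta[\Gamma^\nu_{\nu\rho}]-\ell_\mu[\Gamma^\mu_{\beta\rho}]
-\tfrac12\,\overline g_{\beta\rho}\,\ell_\mu
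\bigl[g^{\mu\sigma}\Gamma^\nu_{\nu\sigma}-g^{\nu\sigma}\Gamma^\mu_{\nu\sigma}\bigr].
\]

Consider a metric $N^2dx^2+h_{ab}\,dz^adz^b$. We suppose that $h$ is Lorentzian,
continuous and piecewise smooth, and that $N$ takes two different constant values
$N_\pm>0$ on the two sides. The metric is then regularly discontinuous, and
$\Sigma$ is timelike on both sides. Let $K_{ab}=\de_xh_{ab}/2N$ be the second
fundamental form and $K$ its trace. We have
\[
\Gamma^x_{ab}=-K_{ab}/N,\qquad \Gamma^x_{xa}=\Gamma^x_{xx}=0,\qquad
\Gamma^\nu_{\nu x}=NK,\qquad [\Gamma^\nu_{\nu a}]=0 .
\]
Hence $H_{xa}=H_{ax}=0$, and
\[
H_{ab}=[K_{ab}/N]-h_{ab}[K/N],\qquad H_{xx}=[NK]-\overline{N^2}\,[K/N].
\]
Taking the trace, $H_{ab}=0$ is equivalent to $[K_{ab}/N]=0$. Then $H_{xx}=0$
reads $[NK]=0$. Since $N_+\ne N_-$, the conditions hold if and only if
\be\label{class}
K^+_{ab}/N_+=K^-_{ab}/N_-,\qquad K^+=K^-=0 .
\ee
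So they allow the second fundamental form to jump by a factor. (They do not
allow the jump in (\ref{g0}), where the two forms are not proportional.)

For an example, let $Q(\xi)$ be any smooth function, not identically zero, and
take
\be\label{slow}
N^2\bigl(dx^2+2x\,Q(\xi)\,d\xi^2\bigr)-2\,d\xi\,d\eta+dz^2 .
\ee
On each side this is a pp-wave with a profile linear in $x$, so it is flat. On
$\Sigma$ the induced metric is $-2\,d\xi\,d\eta+dz^2$. The second fundamental
forms are $N_\pm Q\,d\xi^2$, which are trace-free and satisfy (\ref{class}). Thus
(\ref{slow}) is a generalized regularly discontinuous solution, with no
stress-energy either in the bulk or, in the sense of \cite{gem}, on the timelike
hypersurface $\Sigma$. The jump $[N]\,Q\,d\xi^2$ of the second fundamental form
is not zero, and no continuous, piecewise smooth change of coordinates affects
it. Therefore $\Sigma$ is not a boundary layer, and the conjecture is false.

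\end{document}
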